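\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[The two weight estimate for difference quotients]{A short proof of the two weight estimate for difference quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two weight inequality for difference quotients due to P\'erez, Seeger, Street and Yung. The variable that carries no weight is integrated out by the unweighted Sobolev inequality, after which one covering argument suffices. For $A_q$ pairs with $q<p$ the method also covers the missing negative values of the parameter $\gamma$.
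\end{abstract}

\maketitle

\section{Introduction}

It is classical that the $L^p$ norm of $\nabla f$ controls the $L^p$ norms of the difference quotients of $f$, uniformly in the increment \cite[\S7.11]{GT}. The increment may also be treated as a second variable, at the price of passing from $L^p$ to weak $L^p$. For a domain $\Om\subset\R^d$ and $f\in C^1(\Om)$ put
\[
E_{\la,b}(f)=\big\{(x,y)\in\Om\times\Om:\ x\ne y,\ |f(x)-f(y)|>\la|x-y|^{1+b}\big\}.
\]
When $\Om=\R^d$, the inequality
\begin{equation}\label{eq:BSVY}
\iint_{E_{\la,\ga/p}(f)}|x-y|^{\ga-d}\d x\d y\lc\la^{-p}\int|\nabla f|^p
\end{equation}
holds for $p>1$, $\ga\neq0$, and for $p=1$, $\ga\notin[-1,0]$. This is a theorem of Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}; the cases $\ga=-p$ and $\ga=d$ go back to \cite{Ng} and \cite{BVY}. Versions with one Muckenhoupt weight can be found in \cite{DLYYZ,LYYZZ}.

This note concerns the two weight version of \eqref{eq:BSVY} obtained by P\'erez, Seeger, Street and Yung \cite{PSSY}. Let $u,w$ be nonnegative measurable functions on $\Om$, and let $\mu^u_\ga$ be the measure $u(x)|x-y|^{\ga-d}\d x\d y$ on $\Om\times\Om$. For $1\le q<\infty$ one writes $(u,w)\in A_q(\Om)$ if
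\[
[u,w]_{A_q(\Om)}=\sup_B\Big(\frac1{|B|}\int_{B\cap\Om}u\Big)\Big(\frac1{|B|}\int_{B\cap\Om}w^{-\frac1{q-1}}\Big)^{q-1}<\infty .
\]
Here $B$ runs over the balls of $\R^d$, and for $q=1$ the last factor means $(\essinf_{B\cap\Om}w)^{-1}$. The shape of $\Om$ enters through its \emph{ball deviation}
\[
\dev(\Om)=\sup\Big\{\frac{|B(x,r)|}{|B(x,r)\cap\Om|}:\ x\in\Om,\ 0<r\le\diam(\Om)\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{PSSY}}]\label{thm:main}
Let $\Om\subset\R^d$, $d\ge1$, be a convex domain with $\dev(\Om)<\infty$. Suppose that $1\le q\le p<\infty$, $p>d(q-1)$, $(u,w)\in A_q(\Om)$ and $\ga\in\R\setminus[-qd,0]$. Then for every $f\in C^1(\Om)$ and $\la>0$,
\begin{equation}\label{eq:main}
\mu^u_\ga\big(E_{\la,\ga/p}(f)\big)\le C\,[u,w]_{A_q(\Om)}\Big(\frac{\dev(\Om)}{\la}\Big)^p\int_\Om|\nabla f|^pw,
\end{equation}
where $C$ depends only on $d,\ga,p,q$.
\end{theorem}

In \cite{PSSY} the difference $f(x)-f(y)$ is bounded by two series of averages of $|\nabla f|$, over balls shrinking to $x$ and to $y$. Each series is handled by two covering arguments, one for each sign of $\ga$. The series at $y$ is the harder one, because its balls lie far from the point $x$ where $u$ is evaluated. It requires a family of weak type bounds on $\Om\times\Om$ whose growth along the series has to be tracked \cite[Theorem 2.2]{PSSY}.

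Our proof needs no weighted estimate at $y$. Since $\mu^u_\ga$ has no weight in that variable, we can integrate it out first, for fixed $x$ and at a fixed scale, by an \emph{unweighted} Sobolev inequality. The hypothesis $p>d(q-1)$ says exactly that $W^{1,p/q}$ embeds locally in $L^s$ for some $s>p$, and this gain of integrability lets us sum over the scales. Only averages centered at $x$ are left. We treat them by one Vitali selection, in which the balls are ordered by $r^\ga$ instead of by their radius $r$, so that the sign of $\ga$ plays no role. The condition on $\ga$ then appears as the convergence of a single integral.

The same argument gives more when $q<p$.

\begin{theorem}\label{thm:extra}
If $q<p$, then Theorem \ref{thm:main} holds for every $\ga\ne0$.
\end{theorem}

For $\Om=\R$ this is in \cite[\S4.3.2]{PSSY}, and the higher dimensional case is raised there as a question. Taking $q=1$ and $w=Mu$, with $M$ the uncentered Hardy--Littlewood maximal operator, we obtain:

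\begin{cor}\label{cor:Mu}
Let $d\ge1$, $1<p<\infty$ and $\ga\neq0$. For $0\le u\in L^1_{\mathrm{loc}}(\R^d)$, $f\in C^1(\R^d)$ and $\la>0$,
\[
\mu^u_\ga\big(E_{\la,\ga/p}(f)\big)\lc_{d,\ga,p}\la^{-p}\int_{\R^d}|\nabla f|^p\,Mu .
\]
\end{cor}

This replaces $M^2u$ by $Mu$ in \cite[Proposition 4.1]{PSSY}, as was asked for there.

The ingredients of the proof have the following sources. Proposition \ref{prop:cover} is a reformulation of \cite[Theorem 2.1]{PSSY}, which we reprove, and the rescaling that leads to \eqref{eq:F} is also used in that paper. Unweighted and one weight estimates of the same kind appear in \cite{CDDD,LYYZZ,Dai1,GYYZ}. Vitali selection with an arbitrary notion of size is in \cite[2.8.4]{Fe}. Lemma \ref{lem:sob} is a form of the classical potential estimates \cite[Lemmas 7.12 and 7.16]{GT}, and its left side is the quantity in Calder\'on's maximal function \cite{Ca}. Poincar\'e inequalities were applied to \eqref{eq:BSVY} in \cite{DLYYZ}, and \eqref{eq:BSVY} was deduced from weak type bounds on the upper half space in \cite{Dai2}; see also \cite{HYYZ}. What we add is the use of the Sobolev gain to eliminate $y$ from the two weight problem, and the joint treatment of the two signs of $\ga$. The proof of Theorem \ref{thm:main} below is self-contained.

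\subsection*{\it Notation}
Balls are open, and $tB$ is the ball concentric with $B$ and $t$ times as large. We write $\av_Bh=|B|^{-1}\int_Bh$ and $u(E)=\int_{E\cap\Om}u$, and use the convention $0\cdot\infty=0$. From now on $K=[u,w]_{A_q(\Om)}$. Constants implicit in $\lc$ depend only on $d$, $\ga$ and the exponents involved.

\section{The main estimate}

\subsection{The two weight $A_q$ condition}
The weights will be used only through the following standard inequality. If $h\ge0$ vanishes outside $\Om$, $B$ is a ball and $t\ge1$, then
\begin{equation}\label{eq:Aq}
(\av_Bh)^q\,u(tB)\le t^{dq}K\int_{B\cap\Om}h^qw .
\end{equation}
For $t=1$ this is H\"older's inequality, applied to $hw^{1/q}\cdot w^{-1/q}$ on $B\cap\Om$, together with the definition of $K$. For $t>1$ apply the case $t=1$ to the ball $tB$ and the function $h\chi_B$.

\subsection{The covering argument}
Let $g\ge0$ be measurable and vanish outside $\Om$. Given $\rho\ge1$, define a function and a measure on $\Om\times(0,\infty)$ by
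\begin{equation}\label{eq:a}
a(x,r)=\big(\av_{B(x,r)}\,g^\rho\big)^{1/\rho},\qquad \mathrm{d}\nu=u(x)\,r^{\ga-1}\d x\d r .
\end{equation}
By Fatou's lemma $a$ is lower semicontinuous, hence measurable.

\begin{prop}\label{prop:cover}
Let $1\le q\le p<\infty$, $(u,w)\in A_q(\Om)$, $\ga\notin[-qd,0]$ and $\rho=p/q$. Then for all $\tau>0$,
\begin{equation}\label{eq:cover}
\nu\big(\{(x,r): a(x,r)>\tau r^{\ga/p}\}\big)\lc K\tau^{-p}\int_\Om g^pw .
\end{equation}
\end{prop}

\begin{proof}
Let $H_N$ be the part of this level set where $r^\ga\le N$. It suffices to bound $\nu(H_N)$ uniformly in $N$. For $n=0,1,2,\dots$ in turn, select a maximal disjoint family among those balls $B(x,r)$, $(x,r)\in H_N$, which satisfy $2^{-n-1}N<r^\ga\le2^{-n}N$ and miss all balls selected earlier. This produces countably many disjoint balls $B_i=B(x_i,r_i)$. By maximality, for every $(x,r)\in H_N$ the ball $B(x,r)$ meets some $B_i$ with $r^\ga\le2r_i^\ga$, and then $x\in B(x_i,r_i+r)$. Substituting $r=tr_i$ we get
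\[
\nu(H_N)\le\sum_i\int_{r^\ga\le2r_i^\ga}u\big(B(x_i,r_i+r)\big)\,r^{\ga-1}\d r
=\sum_i\int_{t^\ga\le2}r_i^\ga\,u\big((1+t)B_i\big)\,t^{\ga-1}\d t .
\]
Since $(x_i,r_i)\in H_N$ we have $r_i^\ga<\tau^{-p}(\av_{B_i}g^{p/q})^q$. Hence \eqref{eq:Aq}, with $h=g^{p/q}$, yields
\[
\nu(H_N)\le K\tau^{-p}\Big(\int_{t^\ga\le2}(1+t)^{dq}\,t^{\ga-1}\d t\Big)\sum_i\int_{B_i\cap\Om}g^pw .
\]
The integral in $t>0$ is finite precisely when $\ga>0$ or $\ga<-qd$, and the $B_i$ are disjoint.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\Om$ and $f$ be as in the theorem, and let $g=|\nabla f|$, extended by zero outside $\Om$. With $a$ as in \eqref{eq:a}, put
\[
a^*(x,r)=\sup_{k=0,1,2,\dots}2^{-k/2}\,a(x,2^{-k}r).
\]
The following Sobolev inequality involves no weights. We include the proof in order to exhibit the factor $\dev(\Om)$.

\begin{lemma}\label{lem:sob}
Let $1\le\rho\le s<\infty$ and $\frac1\rho-\frac1s<\frac1d$. Then for $x\in\Om$ and $r>0$,
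\[
\Big(\frac1{r^d}\int_{B(x,r)\cap\Om}|f(x)-f(y)|^s\d y\Big)^{1/s}\lc\dev(\Om)\,r\,a^*(x,r).
\]
\end{lemma}

\begin{proof}
Let $U=B(x,r)\cap\Om$, $D=\diam(U)$, $h=g\chi_U$ and $h_t(y)=\av_{B(y,t)}h$. With $r_0=\min\{r,\diam(\Om)\}$ we have $D\le2r_0$ and $U\supset B(x,r_0)\cap\Om$, so that $|B(0,D)|\le2^d\dev(\Om)|U|$. Since $U$ is convex, $|f(y)-f(z)|\le D\int_0^1h(y+\theta(z-y))\d\theta$ for $y,z\in U$. The map $z\mapsto y+\theta(z-y)$ has Jacobian $\theta^d$ and sends $U$ into $B(y,\theta D)$. Therefore
\[
\frac1{|U|}\int_U|f(y)-f(z)|\d z\le\frac{|B(0,D)|}{|U|}\int_0^Dh_t(y)\d t\le2^d\dev(\Om)\,G(y),\qquad G:=\int_0^{2r}h_t\d t .
\]
Averaging $|f(x)-f(y)|\le|f(x)-f(z)|+|f(y)-f(z)|$ over $z\in U$, we find
\[
|f(x)-f(y)|\le2^d\dev(\Om)\big(G(x)+G(y)\big),\qquad y\in U .
\]
It remains to bound $G(x)$ and $r^{-d/s}\|G\|_s$ by a multiple of $r\,a^*(x,r)$.

By H\"older's inequality, $h_t(x)\le2^da(x,2^{-k}r)$ for $2^{-k-1}r\le t\le2^{-k}r$, and $h_t(x)\le a(x,r)$ for $t\ge r$. Thus $G(x)\lc r\sum_{k\ge0}2^{-k}a(x,2^{-k}r)\lc r\,a^*(x,r)$. Young's convolution inequality gives $\|h_t\|_s\lc t^{-d(\frac1\rho-\frac1s)}\|h\|_\rho$, and this power of $t$ is integrable at $0$ by hypothesis. So, by Minkowski's inequality,
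\[
r^{-d/s}\|G\|_s\lc r^{1-d/\rho}\|h\|_\rho\lc r\,a(x,r)\le r\,a^*(x,r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b=\ga/p$ and $\rho=p/q$. The hypothesis $p>d(q-1)$ reads $\frac1\rho-\frac1p<\frac1d$, so we can fix $s>p$ with $\frac1\rho-\frac1s<\frac1d$. Put
\[
F(x,r)=r^{-b}a^*(x,r),\qquad \delta=\la/\dev(\Om).
\]
The set $\{F>\tau\}$ is the union over $k\ge0$ of the sets $\{a(x,2^{-k}r)>2^{k/2}\tau r^b\}$. Replacing $r$ by $2^kr$ in the $k$th set and using \eqref{eq:cover}, we obtain
\begin{equation}\label{eq:F}
\nu(\{F>\tau\})\le\sum_{k\ge0}2^{k\ga}\,\nu\big(\{a(x,r)>2^{k/2+kb}\tau r^b\}\big)
\lc K\tau^{-p}\sum_{k\ge0}2^{-kp/2}\int_\Om g^pw .
\end{equation}

Next we integrate out $y$. If $(x,y)\in E_{\la,b}(f)$ and $|x-y|<r<2|x-y|$, then $y$ belongs to
\[
Y(x,r)=\big\{y\in B(x,r)\cap\Om:\ |f(x)-f(y)|>2^{-|1+b|}\la r^{1+b}\big\}.
\]
The trivial bound $|Y(x,r)|\lc r^d$, Chebyshev's inequality and Lemma \ref{lem:sob} show that
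\[
r^{-d}|Y(x,r)|\lc\min\{1,F(x,r)/\delta\}^s .
\]
Now $|x-y|^{\ga-d}$ is a constant multiple of $\int_{|x-y|}^{2|x-y|}r^{\ga-d-1}\d r$. Hence, by Tonelli's theorem,
\[
\mu^u_\ga\big(E_{\la,b}(f)\big)\lc\int r^{-d}|Y(x,r)|\d\nu\lc\int\min\{1,F/\delta\}^s\d\nu
=s\int_0^1\tau^{s-1}\,\nu(\{F>\delta\tau\})\d\tau .
\]
By \eqref{eq:F} the right side is at most a constant times
\[
K\delta^{-p}\int_0^1\tau^{s-p-1}\d\tau\int_\Om g^pw .
\]
Since $s>p$, this proves \eqref{eq:main}.
\end{proof}

\section{Further discussion}

\subsection{The case $q<p$}
Here the covering argument can be replaced by a maximal inequality, in the manner of \cite{Ng,DM} and \cite[\S4.3.2]{PSSY}.

\begin{proof}[Proof of Theorem \ref{thm:extra}]
The argument of \S\ref{sec:proof} works for any $\rho\in[1,p]$ such that $\frac1\rho-\frac1p<\frac1d$ and \eqref{eq:cover} holds. As $q<p$ and $p>d(q-1)$, we may choose $\rho\in[1,p/q)$ with $\frac1\rho-\frac1p<\frac1d$. We check \eqref{eq:cover} for this $\rho$ and every $\ga\neq0$.

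Let $h=g^\rho$ and $m=p/\rho>q$, so that $a(x,r)^p\le Mh(x)^m$. Since $\int_{r^\ga<R}r^{\ga-1}\d r=R/|\ga|$ for either sign of $\ga$, the left side of \eqref{eq:cover} is at most
\[
\frac{1}{|\ga|\,\tau^{p}}\int_\Om(Mh)^mu .
\]
Vitali's lemma and \eqref{eq:Aq} with $t=3$ give Muckenhoupt's inequality \cite{Mu}
\[
u(\{M\phi>\alpha\})\le3^{dq}K\alpha^{-q}\int_\Om\phi^qw
\]
for $\phi\ge0$ vanishing outside $\Om$. We apply it to $\phi=h\chi_{\{h>\alpha\}}$, noting that $Mh\le M\phi+\alpha$:
\[
\int_\Om(Mh)^mu\lc\int_0^\infty\alpha^{m-1}u(\{Mh>2\alpha\})\d\alpha
\lc K\int_0^\infty\alpha^{m-q-1}\int_{\{h>\alpha\}}h^qw\d x\d\alpha\lc K\int_\Om h^mw .
\]
Since $h^m=g^p$, this is \eqref{eq:cover}.
\end{proof}

Corollary \ref{cor:Mu} follows because $[u,Mu]_{A_1(\R^d)}\le1$ and $\dev(\R^d)=1$.

\subsection{The ranges of the exponents}
The assumption $q<p$ in Theorem \ref{thm:extra} cannot be dropped: by \cite[\S4.3.1]{PSSY}, inequality \eqref{eq:main} can fail for $d=1$, $q=p$, $\ga=-p$.

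The Sobolev condition $p>d(q-1)$ cannot be relaxed either, except possibly to allow equality. If $p<d(q-1)$, choose $\beta$ with $p<\beta<d(q-1)$ and let $u=w=|x|^\beta$; this pair is in $A_q(\R^d)$. Let $f(x)=\phi(x/\varepsilon)$ with $0<\varepsilon<1/4$, where $\phi\in C^\infty_c(B(0,2))$ equals $1$ on $B(0,1)$. For some $\la>0$ independent of $\varepsilon$, the set $E_{\la,\ga/p}(f)$ contains all $(x,y)$ with $1<|x|<2$ and $|y|<\varepsilon$. The left side of \eqref{eq:main} is then at least $c\,\varepsilon^d$, while the right side is $O(\varepsilon^{d+\beta-p})$. So \eqref{eq:main} fails as $\varepsilon\to0$.

\end{document}
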